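\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dimH}{\dim_{\rm H}^{\varphi}}
\newcommand{\HH}{\mathcal{H}_{\varphi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\orb}[1]{\overline{\mathcal{O}_{\sigma}(#1)}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Level sets of orbit complexity]
{On level sets of orbit complexity: a short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For subshifts with a weak specification property and a pressure gap, a theorem of Chang, Li and Wu states that the points whose orbit closure has Hausdorff dimension $\alpha$ form a set of Hausdorff dimension $\alpha$. We give a short, self-contained proof that uses no invariant measures. Its main step is a halving procedure on finite sets of words. The proof applies to every positive continuous potential, and it shows that the level set has positive $\alpha$-dimensional Hausdorff measure when $\alpha>0$.
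\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbit complexity: symbolic setting}
Given a continuous map of a compact metric space, one may ask whether each number below its topological entropy is the entropy of some smaller object. For factors this question goes back to Shub and Weiss \cite{SW91} and was settled by Lindenstrauss \cite{Lin95}. For compact subsets it was studied by Huang, Ye and Zhang \cite{HYZ10}. Chang, Li and Wu \cite{CLW24} considered closed invariant subsets, and went on to ask how many points have an orbit closure of a given size.

Let $(\Sigma,\sigma)$ be a one-sided subshift with language $\cL$. A strictly positive continuous function $\varphi$ on $\Sigma$ induces a metric $d_\varphi$, and we write $\HH^t$ and $\dimH$ for the corresponding Hausdorff measures and dimension. The definitions are recalled in Section~\ref{prelim}. The level sets of orbit complexity are
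\[
E_\sigma^\varphi(\alpha)=\big\{w\in\Sigma:\ \dimH\orb{w}=\alpha\big\},
\]
where $\orb{w}$ is the orbit closure of $w$. Our purpose is to give a simple proof of the following result.

\begin{thm}\label{mainthm}
Let $\Sigma$ be a subshift over a finite alphabet, let $\varphi$ be a strictly positive continuous function on $\Sigma$, and put $\gamma=\dimH\Sigma$. Assume that $\cL=\cC^p\cG\cC^s$, where
\begin{enumerate}
\item $\cG$ has the specification property;
\item the pressure gap condition $\sum_{n\ge1}Z_n(\sigma,\cC^p\cup\cC^s,-\gamma\varphi)<\infty$ holds.
\end{enumerate}
Then
\[
\dimH E_\sigma^\varphi(\alpha)=\alpha\qquad\text{for every }\alpha\in[0,\gamma].
\]
Moreover, $\HH^\alpha(E_\sigma^\varphi(\alpha))>0$ for every $\alpha\in(0,\gamma]$.
\end{thm}

The dimension formula is the main theorem of Chang, Li and Wu \cite[Theorem 1.2]{CLW24}, who assume in addition that $\varphi$ has summable variations. They apply it to $\beta$-transformations, to conformal expanding repellers and to a problem of Furstenberg, and they attribute the case of the maps $x\mapsto bx \bmod 1$, with $b$ an integer, to an unpublished note of Feng. As in their paper, the lower bound comes from a subsystem of the prescribed dimension.

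\begin{thm}\label{subsystem}
Under the assumptions of Theorem~\ref{mainthm}, for every $\alpha\in(0,\gamma]$ there is a subshift $X\subset\Sigma$ with $\dimH X=\alpha$.
\end{thm}

\subsection{Orbit complexity: earlier work and the present method}
The argument in \cite{CLW24} is ergodic-theoretic. Its upper bound uses a recoding of $\Sigma$ and Bowen's theorem on quasi-regular points \cite{Bow73}. Its lower bound uses measures of full dimension \cite{GP97}, the Gibbs property of non-uniform equilibrium states \cite{CT13,PYY22}, and a limit of inductively constructed ergodic measures. None of these tools is needed below.

We replace most of them by one covering lemma, Lemma~\ref{cover}. Its idea is that of Furstenberg's proof that dimension and normalized entropy agree for subshifts \cite[Proposition III.1]{Fur67}. The same idea was used by Mauduit and Moreira \cite[Lemma 3.2]{MM17} to show that an invariant set has positive measure in its dimension. In Lemma~\ref{null} we cover the points of low complexity by countably many self-similar sets, as Wu does in \cite[Section 9]{Wu19}.

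Theorem~\ref{subsystem} is proved by a nested block construction. Such constructions go back to Grillenberger \cite{Gri72} and are also used in \cite{CLW24}. Recently Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ26} used nested horseshoes to obtain strictly ergodic subsystems of prescribed entropy under different hypotheses, which for subshifts include edit approachability.

The obstacle in the present setting is that specification gives no control over the gluing words. They may depend on the whole sequence being glued, and they may add a positive amount of entropy which does not shrink from one stage to the next. The new ingredient, Lemma~\ref{halving}, deals with this without selecting any gluing words. We keep all admissible gluings, and halve the excess pressure at each stage while preserving one strict inequality that prevents the pressure from becoming negative.

\section{Preliminaries}\label{prelim}

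\subsection{Notations and the specification property}
Let $\Lambda$ be an alphabet of $m$ letters and $\sigma$ the left shift on $\Lambda^{\mathbb N}$. A \emph{subshift} is a non-empty closed set $\Sigma\subset\Lambda^{\mathbb N}$ with $\sigma\Sigma\subset\Sigma$. Its \emph{language} $\cL$ consists of the finite words, including the empty one, that occur in its points. Finite words are printed in bold, $|\bu|$ is the length of $\bu$, and $[\bu]$ is the set of points of $\Sigma$ that begin with $\bu$. For sets of words we write $\cD\cD'$ for the set of concatenations, $\cD^k$ for the $k$-fold product, and $\cD_n=\cD\cap\Lambda^n$.

Decompositions $\cL=\cC^p\cG\cC^s$ into subsets of $\cL$ were introduced by Climenhaga and Thompson; see \cite{CT13}. We use specification in exactly the form of \cite{CLW24}.

\begin{defn}\label{spec}
A set $\cG\subset\cL$ has the specification property if there is an integer $\tau\ge0$ such that, for all $k\geq1$ and $\bu_1,\dots,\bu_k\in\cG$, some gluing words $\bv_1,\dots,\bv_{k-1}\in\cL_\tau$ satisfy $\bu_1\bv_1\bu_2\cdots\bv_{k-1}\bu_k\in\cL$.
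\end{defn}

Put $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$ and $\theta=e^{-\min\varphi}<1$. Define
\[
\|\bu\|=\max_{w\in[\bu]}e^{-S_{|\bu|}\varphi(w)}\quad\text{for }\bu\in\cL,
\qquad \|\bu\|=0\quad\text{for }\bu\notin\cL.
\]
The distance $d_\varphi(w,w')$ between distinct points is $\|\bu\|$, where $\bu$ is their longest common prefix. Clearly $\|\bu\bv\|\le\|\bu\|\,\|\bv\|$ and $\|\bu\|\le\theta^{|\bu|}$, and $[\bu]$ has diameter at most $\|\bu\|$. We write $\Var_n\varphi$ for the largest oscillation of $\varphi$ on a cylinder of length $n$. By uniform continuity, $\Var_n\varphi\to0$.

For $t>0$, the \emph{$t$-weight} of a set of words is
\[
W_t(\cD)=\sum_{\bu\in\cD}\|\bu\|^t .
\]
It satisfies
\begin{equation}\label{weights}
W_t(\cD\cD')\le W_t(\cD)\,W_t(\cD'),\qquad
W_{t'}(\cD_n)\le\theta^{(t'-t)n}\,W_t(\cD_n)\quad(t'\ge t).
\end{equation}
The partition function in Theorem~\ref{mainthm} is $Z_n(\sigma,\cD,-t\varphi)=W_t(\cD_n)$. So the pressure gap condition says that $W_\gamma(\cC^p\cup\cC^s)<\infty$.

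\subsection{Hausdorff measures and dimensions of invariant sets}
As usual, $\dimH E=\inf\{t\ge0:\HH^t(E)=0\}$. The two lemmas of this subsection hold for every subshift $\Sigma$.

Let $\cK^{(0)}\supset\cK^{(1)}\supset\cdots$ be subsets of $\cL$, each closed under taking subwords. Their \emph{limit set} is the set of $w\in\Sigma$ all of whose prefixes belong to every $\cK^{(j)}$. It is closed and $\sigma$-invariant. Any subshift of $\Sigma$ is the limit set of the constant sequence given by its language.

\begin{lem}\label{cover}
Let $X$ be the limit set of $(\cK^{(j)})$ and let $t>0$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\dimH X<t$;
\item $\HH^t(X)=0$;
\item there is a finite set $\cD\subset\cL$ with $W_t(\cD)<1$ such that every point of $X$ has a prefix in $\cD$;
\item $W_t(\cK^{(j)})<\infty$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is immediate.

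(b)$\Rightarrow$(c). A set with at least two points lies in $[\bu]$ and has diameter $\|\bu\|$, where $\bu$ is the longest prefix common to all its points. A single point lies in cylinders with $\|\bu\|$ arbitrarily small. Hence (b) gives a cover of $X$ by cylinders with $\sum\|\bu\|^t<1$, and by compactness finitely many suffice.

(c)$\Rightarrow$(d). There is $n\geq1$ such that every word of length $n$ in $\cK^{(n)}$ has a prefix in $\cD$. Otherwise, choose for each $n$ a point of $\Sigma$ beginning with a word that violates this. An accumulation point of these points lies in $X$ and has no prefix in $\cD$, contrary to (c).

The empty word has weight $1$, so it is not in $\cD$. By removing prefixes repeatedly, we can therefore write every word of $\cK^{(n)}$ as a concatenation of words of $\cD$ followed by a word of length less than $n$. Thus
\[
W_t(\cK^{(n)})\le nm^n\sum_{k\ge0}W_t(\cD)^k<\infty .
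\]

(d)$\Rightarrow$(b). The words of length $n$ in $\cK^{(j)}$ give a cover of $X$ by cylinders, and their total $t$-weight tends to $0$ as $n\to\infty$.

(c)$\Rightarrow$(a). Since $\cD$ is finite, (c) also holds for some $t'\in(0,t)$. By the previous two implications, $\HH^{t'}(X)=0$.
\end{proof}

\begin{lem}\label{null}
For every $t>0$, the set $N_t=\{w\in\Sigma:\dimH\orb{w}<t\}$ satisfies $\HH^t(N_t)=0$.
\end{lem}

\begin{proof}
Let $w\in N_t$. Lemma~\ref{cover}, applied to $\orb{w}$, gives a finite set $\cD$ with $W_t(\cD)<1$ such that every $\sigma^nw$ has a prefix in $\cD$. So $w$ is an infinite concatenation of words of $\cD$. For fixed $\cD$, all such points of $\Sigma$ are covered by the cylinders of the words in $\cD^k$. Since $W_t(\cD^k)\le W_t(\cD)^k\to0$, they form an $\HH^t$-null set. There are only countably many finite sets $\cD$.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{subsystem}}

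\subsection{Proof of Theorem \ref{mainthm} modulo Theorem \ref{subsystem}}

\subsubsection{The upper bound}
For every $t>\alpha$ we have $E_\sigma^\varphi(\alpha)\subset N_t$. Lemma~\ref{null} gives $\dimH E_\sigma^\varphi(\alpha)\le\alpha$. This also settles the case $\alpha=0$.

\subsubsection{The lower bound}
Let $\alpha\in(0,\gamma]$ and take $X$ from Theorem~\ref{subsystem}. The orbit closure of a point of $X$ is contained in $X$, so $X\setminus N_\alpha\subset E_\sigma^\varphi(\alpha)$. We have $\HH^\alpha(X)>0$ by Lemma~\ref{cover}, and $\HH^\alpha(N_\alpha)=0$ by Lemma~\ref{null}. Hence $\HH^\alpha(E_\sigma^\varphi(\alpha))>0$.
\qed

\subsection{Proof of Theorem \ref{subsystem}}
For $\alpha=\gamma$ take $X=\Sigma$. From now on, $0<\alpha<\gamma$.

\subsubsection{Codes and their growth rates}
Lemma~\ref{cover} gives $W_\gamma(\cL)=\infty$. Since $\cL=\cC^p\cG\cC^s$, the pressure gap and \eqref{weights} force $W_\gamma(\cG)=\infty$. Let $\tau$ be as in Definition~\ref{spec}, and put
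\[
c_\ell=\exp\Big(-\tau\max\varphi-\sum_{i=1}^{\ell}\Var_i\varphi\Big)=e^{-o(\ell)} .
\]
If $c_\ell^\alpha W_\alpha(\cG_\ell)\le1$ for all large $\ell$, then $W_\gamma(\cG_\ell)\le\theta^{(\gamma-\alpha)\ell}c_\ell^{-\alpha}$ is summable in $\ell$, a contradiction. So we can fix $\ell\geq 1$ with
\begin{equation}\label{ell}
c_\ell^\alpha\,W_\alpha(\cG_\ell)>1\qquad\text{and}\qquad m^\tau\theta^{\alpha\ell}<1 .
\end{equation}

Regard $A=\cG_\ell$ as a new alphabet. A \emph{code of length $k\ge1$} is a non-empty set $B\subset A^k$. Products and powers of codes are formed by concatenation over $A$. A \emph{gluing} of $(\bu_1,\dots,\bu_k)\in A^k$ is a word
\[
\bu_1\bv_1\cdots\bu_k\bv_k\in\cL\qquad\text{with }\bv_1,\dots,\bv_k\in\Lambda^\tau .
\]
Every element of $A^k$ has a gluing, by specification and because words of $\cL$ extend to the right. Distinct elements have no gluing in common, because the $\bu_i$ occupy fixed positions. On the cylinder $[\bu_i]$ the sum $S_\ell\varphi$ varies by at most $\sum_{r=1}^\ell\Var_r\varphi$, and each $\bv_i$ contributes at most $\tau\max\varphi$ to a Birkhoff sum. Hence every gluing satisfies
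\begin{equation}\label{distortion}
\|\bu_1\bv_1\cdots\bu_k\bv_k\|\ge\prod_{i=1}^k\big(c_\ell\|\bu_i\|\big).
\end{equation}

For a code $B$ of length $k$, let $\langle B\rangle$ be the set of \emph{all} gluings of its elements, and define
\[
p(B)=\frac1k\log W_\alpha(\langle B\rangle),\qquad
q(B)=\frac1k\log\sum_{(\bu_1,\dots,\bu_k)\in B}\ \prod_{i=1}^k\big(c_\ell\|\bu_i\|\big)^\alpha .
\]
Thus $p$ is the growth rate that we want to bring to zero, and $q$ is a lower bound for it which behaves additively. We shall use only the following properties.
\begin{enumerate}[(P1)]
\item $q(B)\le p(B)$. This follows from \eqref{distortion}.
\item $q(B^n)=q(B)$ and $p(B^n)\le p(B)$ for $n\geq1$. If $B$ and $C$ have the same length, then
\[
q(CB)=\tfrac12\big(q(C)+q(B)\big),\qquad p(CB)\le\tfrac12\big(p(C)+p(B)\big).
\]
Indeed, the sum defining $q$ is multiplicative under products of codes. For $p$, use \eqref{weights} and the inclusion $\langle CB\rangle\subset\langle C\rangle\langle B\rangle$, valid for any two codes.
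\item $q(A)>0$, and $p(B)<0$ if $B$ has only one element. Both follow from \eqref{ell}, since such a $B$ of length $k$ has $W_\alpha(\langle B\rangle)\le(m^\tau\theta^{\alpha\ell})^k$.
\end{enumerate}

\subsubsection{The halving lemma}
Write $C\prec B$ if the code $C$ is contained in $B^n$ for some $n\ge1$. This relation is transitive.

\begin{lem}\label{halving}
There are codes $A=B_0\succ B_1\succ B_2\succ\cdots$ such that
\[
0\le p(B_j^n)\le2^{-j}p(A)\qquad\text{for all }j\ge0,\ n\ge1 .
\]
\end{lem}

\begin{proof}
For a code $B$, put
\[
\rho(B)=\sup\{q(C):\ C\prec B,\ p(C)<0\}.
\]
By (P3) the supremum is over a non-empty set, and by (P1) it is at most $0$. If $B'\prec B$, then $\rho(B')\le\rho(B)$.

Call $B$ \emph{rich} if $q(B)>\rho(B)$. The code $A$ is rich, since $q(A)>0$. A rich code has $p(B^n)\ge0$ for every $n$, because $p(B^n)<0$ would give $q(B)=q(B^n)\le\rho(B)$. It therefore suffices to find, for every rich $B$, a rich $B'\prec B$ with $p(B')\le p(B)/2$.

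Since $2\rho(B)-q(B)<\rho(B)$, there are $n\geq 1$ and a code $C\subset B^n$ with
\[
p(C)<0\qquad\text{and}\qquad q(C)>2\rho(B)-q(B).
\]
Let $B'=CB^n\subset B^{2n}$. By (P2),
\[
q(B')=\frac{q(C)+q(B)}2>\rho(B)\ge\rho(B'),\qquad
p(B')\le\frac{p(C)+p(B)}2<\frac{p(B)}2 .
\qedhere
\]
\end{proof}

\subsubsection{The subsystem}
Let $\cK^{(j)}$ be the set of all subwords of words in $\bigcup_{n\ge1}\langle B_j^n\rangle$. These subsets of $\cL$ decrease with $j$, since $B_{j+1}\prec B_j$. Let $X$ be their limit set.

For each $j$, the sets $\langle B_j^n\rangle$, $n\geq1$, are disjoint subsets of $\cK^{(j)}$. By Lemma~\ref{halving}, each has $\alpha$-weight at least $1$. So $W_\alpha(\cK^{(j)})=\infty$ for all $j$, and Lemma~\ref{cover} gives $\dimH X\ge\alpha$. In particular $X$ is non-empty.

Now let $t>\alpha$, and choose $j$ so large that $\theta^{(t-\alpha)(\ell+\tau)}e^{p(B_j)}<1$. If $B_j$ has length $k$, the words in $\langle B_j\rangle$ have length $L=k(\ell+\tau)$, and \eqref{weights} gives
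\[
W_t(\langle B_j\rangle)\le\theta^{(t-\alpha)L}e^{kp(B_j)}<1 .
\]
Every word of $\cK^{(j)}$ is a concatenation of words of $\langle B_j\rangle$, preceded and followed by words of length less than $L$. Hence
\[
W_t(\cK^{(j)})\le(Lm^L)^2\sum_{n\ge0}W_t(\langle B_j\rangle)^n<\infty ,
\]
and $\dimH X<t$ by Lemma~\ref{cover}. As $t>\alpha$ was arbitrary, $\dimH X=\alpha$.
\qed

\begin{rem}
In Step~2 of \cite[Section 3.3.2]{CLW24}, words that have already been glued are glued again with their inner gluing words kept fixed. This is possible when $\tau=0$ or $\cG=\cL$, but Definition~\ref{spec} does not provide it in general, since the glued words need not lie in $\cG$. The proof above applies specification only to words of $\cG_\ell$, so the question does not arise.
\end{rem}

\begin{rem}
For $\varphi\equiv1$, Lemma~\ref{cover} shows that the dimension of a subshift is its topological entropy. The entropy gap condition of \cite[Theorem 1.1]{CLW24} then implies the pressure gap condition. So Theorem~\ref{mainthm} also gives, under the hypotheses of that theorem, an orbit closure of any entropy $h\in(0,h_{top}(\sigma,\Sigma)]$. Theorems 1.1 and 1.4 of \cite{CLW24} further assert that a subsystem exists at the value $0$. We do not prove this, and the dimension formula does not require it.
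\end{rem}

\end{document}
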